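\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\OO{{\mathcal O}}
\def\C{{\mathbb C}}
\def\utheta{{\underline \theta}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}

\numberwithin{equation}{section}

\title{Torsion points on theta divisors and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pareschi proved that a theta divisor on a $g$-dimensional principally polarized abelian variety contains at most $n^{2g}-(n^2-1)^g$ points of order dividing $n$, and that only products of elliptic curves reach this number. We give a short elementary proof. The bound is a dimension count in a single linear system, and the case of equality is settled by looking at one divisor of that system. The same count gives a smaller bound for irreducible theta divisors.
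\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $n\ge 2$ and a principally polarized abelian variety $(A,\utheta)$ of dimension $g\ge 1$ over $\C$. The subject of this note is the number of points that a theta divisor can share with the $n$-torsion subgroup $A[n]$.

Let $\Theta$ be an effective divisor of class $\utheta$. We write $t_x$ for translation by $x\in A$ and $n_A$ for multiplication by $n$, and we put
\[
\Theta_x:=t_x^*\Theta=\Theta-x,\qquad \Theta_x(n):=\#\bigl(A[n]\cap\Theta_x\bigr).
\]

Our tool is the following interpolation property. Its hypothesis holds for all $y$ outside the finitely many divisors $\Theta_\eta$, $\eta\in A[n]$.

\begin{propositionalpha}\label{interpolation}
Let $y\in A$ be such that $\Theta_y\cap A[n]=\emptyset$, and let $H=n_A^*\Theta_y$. Then every function $A[n]\to\C$ is the restriction of exactly one rational function in $H^0(A,\OO_A(H))$.
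\end{propositionalpha}

This fact is not new. It amounts to evaluating at the $n$-torsion points the classical basis of theta functions of order $n^2$; see \cite[\S\S1--2]{APS} for this basis and for a similar rank computation. For general $y$ it is also what the inequality $\beta(\utheta)\le 1$ of Jiang and Pareschi expresses (\cite[Introduction and \S8]{JP}). The proof takes a few lines and is included below. Our point is that it leads directly to the main theorem of \cite{P}, which is Theorem C there.

\begin{theoremalpha}[Pareschi]\label{main}
Every $x\in A$ satisfies
\[
\Theta_x(n)\le n^{2g}-(n^2-1)^g.
\]
The two sides are equal exactly when $A$ is a product $E_1\times\cdots\times E_g$ of elliptic curves and $\OO_A(\Theta_x)\cong\boxtimes_i\,\OO_{E_i}(z_i)$ with $z_i\in E_i[n]$ for every $i$.
\end{theoremalpha}

The statement was conjectured by Marcucci and Pirola for $n=2$ (\cite{MP}) and by Auffarth, Pirola and Salvati Manni in general (\cite{APS}). These authors already regarded torsion points as linear conditions on theta functions. They worked in the class $n\utheta$, one coset of a maximal isotropic subgroup at a time, and obtained weaker bounds. Pareschi and Salvati Manni (\cite{PS}) settled the case $n=2$ by means of a theorem of Kempf (\cite{K}), which expresses $\Theta_x(2)$ as the corank of a multiplication map. For arbitrary $n$, Pareschi (\cite{P}) extends Kempf's theorem to the semihomogeneous bundles of Mukai and Oprea, and deduces the bound from a surjectivity theorem of Pareschi and Popa. To treat equality he computes the classes of two determinantal divisors with the Fourier--Mukai transform when $g\ge3$, and uses the Seshadri constant of a Jacobian when $g=2$.

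The present proof needs none of these results (in particular, it neither uses nor reproves the extension of Kempf's theorem). The sections of $\OO_A(H)$ vanishing along $\Theta_x$ form a space of dimension $(n^2-1)^g$. By Proposition \ref{interpolation} they are determined by their values on $A[n]\smallsetminus\Theta_x$, and this is the bound. If it is attained, then the divisor of $|H|$ through all the nonzero $n$-torsion points contains $(n^2-1)^g$ translates of $\Theta$. For irreducible $\Theta$ there is room for only $n^2$ of them, so $g=1$. The plan of excluding irreducible divisors by translating under $A[n]$, and then applying the decomposition theorem, is taken from \cite{PS} and \cite{P}.

Both of those papers ask for estimates in the irreducible case. The same method provides one, which is not needed for Theorem \ref{main}.

\begin{theoremalpha}\label{irreducible}
If $\Theta$ is irreducible, then every $x\in A$ satisfies
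\[
\Theta_x(n)\bigl(\Theta_x(n)-1\bigr)\le (n^{2g}-1)\bigl(n^{2g}-2(n^2-1)^g+(n^2-2)^g\bigr).
\]
\end{theoremalpha}

This improves on Theorem \ref{main} for all $g\ge 2$. For $g=2$ the last factor is just $\utheta^2=2$, and we claim no novelty in that case (compare \cite[\S7.1]{LF}). The estimate is probably not sharp in general. For $g=3$ and $n=2$ it lowers the bound from $37$ to $34$, whereas the maximum suggested in \cite{PS} is $29$, the value for hyperelliptic Jacobians.

\section{Preliminaries on theta divisors}\label{prelim}

We list the facts about abelian varieties that will be used. The first three can be found in \cite[\S\S6--8 and \S16]{M}. The last is the decomposition theorem, \cite[Theorem 4.3.1]{BL}.

\begin{enumerate}
\item[(a)] A line bundle of class $k\utheta$, with $k\ge1$, has $h^0=k^g$.

\item[(b)] The map $n_A$ is an \'etale Galois cover whose group is $A[n]$, of order $n^{2g}$. One has $n_A^*\utheta=n^2\utheta$, and $n_A^*\alpha\cong\alpha^{n}$ for $\alpha\in\mathrm{Pic}^0A$.

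\item[(c)] The map $x\mapsto\OO_A(\Theta_x-\Theta)$ is a group isomorphism $A\to\mathrm{Pic}^0A$. In particular $\Theta_x$ and $\Theta_{x'}$ are linearly equivalent only if $x=x'$.

\item[(d)] For every $x\in A$ there is an isomorphism of abelian varieties $A\cong A_1\times\cdots\times A_k$ under which $\Theta_x=\sum_i p_i^*D_i$. Here $p_i$ is the $i$-th projection and $D_i$ is a prime divisor defining a principal polarization on $A_i$.
\end{enumerate}

For a divisor $D$ we always view $H^0(A,\OO_A(D))$ as the space consisting of $0$ and the rational functions $f$ with $\dv f+D\ge0$.

From now on $y$ and $H=n_A^*\Theta_y$ are fixed as in Proposition \ref{interpolation}. For $x\in A$ we put
\[
V:=H^0(A,\OO_A(H)),\qquad W_x:=H^0(A,\OO_A(H-\Theta_x))\subset V.
\]
The class of $H$ is $n^2\utheta$, so (a) gives
\begin{equation}\label{dimensions}
\dim V=n^{2g},\qquad \dim W_x=(n^2-1)^g.
\end{equation}
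Being a pullback by $n_A$, the divisor $H$ is invariant under translation by $A[n]$, and hence so is the space $V$. Moreover $H$ is disjoint from $A[n]$, because $0\notin\Theta_y$. Thus the functions in $V$ are regular at the points of $A[n]$, and those in $W_x$ vanish on $A[n]\cap\Theta_x$.

\section{Proof of Proposition \ref{interpolation}}

We must show that the restriction map $V\to\C^{A[n]}$ is bijective. Both spaces have dimension $n^{2g}$, and the characters of the group $A[n]$ form a basis of the second. So it suffices to find $n^{2g}$ distinct characters in the image. They come from the usual construction of the Weil pairing.

Let $\eta\in A[n]$. By (c), the divisor $\Theta_{y+\eta}-\Theta_y$ defines an $n$-torsion element of $\mathrm{Pic}^0A$. By (b), there is therefore a rational function $f_\eta$ with
\[
\dv f_\eta=n_A^*(\Theta_{y+\eta}-\Theta_y),
\]
and clearly $f_\eta\in V$. By the hypothesis on $y$, neither $\Theta_{y+\eta}$ nor $\Theta_y$ contains $0$, so we may normalize $f_\eta(0)=1$. For $\xi\in A[n]$ the functions $t_\xi^*f_\eta$ and $f_\eta$ have the same divisor. Hence they are proportional, and evaluating at $0$ we find
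\[
t_\xi^*f_\eta=f_\eta(\xi)\,f_\eta.
\]
In particular $f_\eta$ restricts to a character of $A[n]$. If $f_\eta$ and $f_{\eta'}$ restrict to the same character, then $f_\eta/f_{\eta'}$ is $A[n]$-invariant, so it equals $n_A^*h$ for a rational function $h$. Then $\dv h=\Theta_{y+\eta}-\Theta_{y+\eta'}$, and $\eta=\eta'$ by (c). \qed

\section{Proof of Theorem \ref{main}}

Let $S:=A[n]\smallsetminus\Theta_x$, so that $\Theta_x(n)=n^{2g}-\#S$. We identify $\C^S$ with the space of functions on $A[n]$ that are zero outside $S$.

\medskip
\noindent\textbf{The inequality. } Restriction to $A[n]$ maps $W_x$ into $\C^S$, and it is injective by Proposition \ref{interpolation}. By (\ref{dimensions}),
\begin{equation}\label{bound}
\#S\ge(n^2-1)^g,
\end{equation}
which is the asserted bound.

\medskip
\noindent\textbf{Equality for irreducible divisors. } Suppose that $\Theta$ is a prime divisor and that (\ref{bound}) is an equality. We show that $g=1$.

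The injection $W_x\to\C^S$ is now onto. By the uniqueness in Proposition \ref{interpolation}, every function in $V$ whose restriction lies in $\C^S$ must then belong to $W_x$. Let $\delta\in V$ be the function with value $1$ at $0$ and value $0$ at the other points of $A[n]$, and let
\[
F:=\dv\delta+H.
\]
This is an effective divisor of class $n^2\utheta$. For $\eta\in S$, the function $t_{-\eta}^*\delta\in V$ vanishes on $A[n]\smallsetminus\{\eta\}$, so it belongs to $W_x$. As $H$ is invariant under $A[n]$, this says that $t_{-\eta}^*F\ge\Theta_x$. In other words,
\[
F\ge\Theta_{x+\eta}\qquad\text{for all }\eta\in S.
\]
The prime divisors $\Theta_{x+\eta}$ are distinct by (c). Hence $F-\sum_{\eta\in S}\Theta_{x+\eta}$ is effective, and intersecting it with $\utheta^{g-1}$ gives
\[
n^2\ge\#S=(n^2-1)^g.
\]
If $g\ge2$, the right-hand side is at least $3(n^2-1)>n^2$. Therefore $g=1$.

\medskip
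\noindent\textbf{Equality in general. } Write $A=A_1\times\cdots\times A_k$ and $\Theta_x=\sum_ip_i^*D_i$ as in (d), and let $g_i=\dim A_i\ge 1$. Then
\[
S=S_1\times\cdots\times S_k,\qquad\text{where } S_i:=A_i[n]\smallsetminus D_i.
\]
Applying (\ref{bound}) to each factor we get $\#S_i\ge(n^2-1)^{g_i}$. So (\ref{bound}) is an equality for $A$ if and only if $\#S_i=(n^2-1)^{g_i}$ for every $i$. By the previous step this requires each $A_i$ to be an elliptic curve, and each $D_i$ to be a single point $z_i$. In that situation $\#S_i=n^2-1$ if $z_i\in A_i[n]$, and $\#S_i=n^2$ otherwise.

Thus equality holds precisely when $A$ is a product of elliptic curves and $\Theta_x=\sum_ip_i^*(z_i)$ with all $z_i$ of order dividing $n$. Since $h^0(\OO_A(\Theta_x))=1$, this equality of divisors is equivalent to $\OO_A(\Theta_x)\cong\boxtimes_i\,\OO_{A_i}(z_i)$. \qed

\section{Proof of Theorem \ref{irreducible}}

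Put $N=n^{2g}$, $a=(n^2-1)^g$ and $b=(n^2-2)^g$. For a nonzero $\eta\in A[n]$ the prime divisors $\Theta_x$ and $\Theta_{x+\eta}$ are distinct, so
\[
W_x\cap W_{x+\eta}=H^0(A,\OO_A(H-\Theta_x-\Theta_{x+\eta})).
\]
This space has dimension $b$ by (a), whence $\dim(W_x+W_{x+\eta})=2a-b$. All functions in $W_x+W_{x+\eta}$ vanish on the set
\[
Z_\eta:=A[n]\cap\Theta_x\cap\Theta_{x+\eta}=\{\xi\in A[n]\mid \xi\in\Theta_x\text{ and }\xi+\eta\in\Theta_x\}.
\]
Proposition \ref{interpolation} therefore gives $\#Z_\eta\le N-2a+b$. The sum of the numbers $\#Z_\eta$ over the $N-1$ nonzero $\eta$ counts the ordered pairs of distinct points of $A[n]\cap\Theta_x$. Hence
\[
\Theta_x(n)\bigl(\Theta_x(n)-1\bigr)\le(N-1)(N-2a+b),
\]
as claimed. \qed

\medskip
To compare this with the bound $N-a$ of Theorem \ref{main}, let $u(t)=(t+1)^g-t^g$. Then
\begin{align*}
(N-a)(N-a-1)-(N-1)(N-2a+b)&=(a^2-Nb)-(a-b)\\
&=u\bigl(n^2(n^2-2)\bigr)-u(n^2-2).
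\end{align*}
For $g\ge2$ the function $u$ is strictly increasing on $t\ge 0$, so this difference is positive and Theorem \ref{irreducible} gives the smaller bound.

\end{document}
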